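\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mTh}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{keyLem}{Key-Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}_\varepsilon}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Haus}{\mathcal{H}^{N-1}}
\newcommand{\tr}{|_{\Gamma}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE\bfseries A Short Existence Proof for the Singular\\[0.4ex]
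Kobayashi--Warren--Carter System\\[0.8ex]
under Dynamic Boundary Condition}\footnote{AMS Subject Classification: 35K51, 35K61, 35K67.\\
Keywords: KWC system, weighted total variation, dynamic boundary condition, minimizing movements, energy identity.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\bf Abstract.}
We give a short proof of the theorem of Nakayashiki and Shirakawa on the existence of energy-dissipating solutions to the singular Kobayashi--Warren--Carter system with dynamic boundary condition. The free-energy is minimized step by step in $BV$, without regularization. The key point is that it is convex, up to a controlled error, along curves on which the orientation angles are averaged with the weights of their total variations. This gives one variational inequality, which passes to the limit by lower semi-continuity and contains both equations of the system together with the energy law. The dissipation is obtained as an equality, between any two times.

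\section*{Introduction}

Fix positive constants $\kappa$, $\kappa_\Gamma$, $T$, a constant $\varepsilon\ge0$, and an integer $N>1$. Let $\Omega\subset\R^N$ be a bounded domain whose boundary $\Gamma$ is of class $C^\infty$ and has outer unit normal $n_\Gamma$. On $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$, we study the following formal system.
\medskip

\noindent(KWC)$_\varepsilon$:
\begin{align*}
&\left\{\begin{aligned}
&\partial_t\eta-\kappa^2\varDelta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0 \quad\text{in }Q,\\
&\partial_t\eta_\Gamma-\varepsilon^2\varDelta_\Gamma\eta_\Gamma+\kappa^2\nabla\eta\cdot n_\Gamma+g_\Gamma(\eta_\Gamma)+\alpha'(\eta_\Gamma)\bigl|\theta\tr-\theta_\Gamma\bigr|=0\quad\text{on }\Sigma,\\
&\eta\tr=\eta_\Gamma\ \text{ on }\Sigma,\qquad [\eta,\eta_\Gamma](0)=[\eta_0,\eta_{\Gamma,0}];
\end{aligned}\right.\\[1ex]
&\left\{\begin{aligned}
&\alpha_0(\eta)\partial_t\theta-\dv\bigl(\alpha(\eta)\tfrac{D\theta}{|D\theta|}\bigr)=0\quad\text{in }Q,\\
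&\alpha_{\Gamma,0}(\eta_\Gamma)\partial_t\theta_\Gamma-\kappa_\Gamma^2\varDelta_\Gamma\theta_\Gamma+\alpha(\eta)\tfrac{D\theta}{|D\theta|}\cdot n_\Gamma=0\quad\text{on }\Sigma,\\
&\theta\tr=\theta_\Gamma\ \text{ on }\Sigma,\qquad [\theta,\theta_\Gamma](0)=[\theta_0,\theta_{\Gamma,0}].
\end{aligned}\right.
\end{align*}
The equations in $Q$ come from the grain boundary model of Kobayashi, Warren and Carter \cite{KWC}, where $\eta$ measures the degree of orientation in a polycrystal and $\theta$ is the orientation angle. The dynamic boundary conditions were added by Nakayashiki and Shirakawa \cite{NS}. With $\bm\eta=[\eta,\eta_\Gamma]$ and $\bm\theta=[\theta,\theta_\Gamma]$, the system is a gradient flow of the \emph{free-energy}
\begin{equation}\label{energy}
\begin{aligned}
\F(\bm\eta,\bm\theta):={}&\frac{\kappa^2}{2}\int_\Omega|\nabla\eta|^2\,dx+\frac12\int_\Gamma|\nabla_\Gamma(\varepsilon\eta_\Gamma)|^2\,d\Gamma+\frac{\kappa_\Gamma^2}{2}\int_\Gamma|\nabla_\Gamma\theta_\Gamma|^2\,d\Gamma\\
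&+\int_\Omega\hat g(\eta)\,dx+\int_\Gamma\hat g_\Gamma(\eta_\Gamma)\,d\Gamma+\Var(\alpha(\eta);\bm\theta).
\end{aligned}
\end{equation}
Here $\nabla_\Gamma$ and $\varDelta_\Gamma$ are the surface gradient and the Laplace--Beltrami operator, and $\hat g$, $\hat g_\Gamma$ are primitives of $g$, $g_\Gamma$. The last term, defined in \eqref{var}, is the total variation of $\theta$ with weight $\alpha(\eta)$. It includes the jump between $\theta\tr$ and $\theta_\Gamma$, and thereby relaxes the condition $\theta\tr=\theta_\Gamma$.

The model with an extra Laplacian in the $\theta$-equation was studied by Ito, Kenmochi and Yamazaki \cite{IKY}. For the singular system with Neumann condition, existence is due to Moll and Shirakawa \cite{MS}. Moll, Shirakawa and Watanabe then constructed solutions whose energy agrees a.e.\ with a nonincreasing function \cite{MSW1}, and treated Dirichlet data \cite{MSW2}. The subject of this paper is the principal result of \cite{NS}.
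\begin{description}
\item[Main Theorem 1:] (KWC)$_\varepsilon$ has a solution whose energy is right continuous and satisfies the dissipation inequality between any two times.
\end{description}

The only earlier proof that we know is the one in \cite{NS}, which follows the method of \cite{MS,MSW1,MSW2}. It smooths the Euclidean norm, adds a Laplacian, approximates the initial data, and discretizes time. To remove these approximations, it develops a strict approximation of time-dependent $BV$-functions, a $\Gamma$-convergence theorem for time-dependent weighted total variations, and a convergence theorem for the measures $\alpha'(\eta)|D\theta|$. The dissipation is then approached through strong convergence of $\nabla\eta$ and Helly's theorem. Regularization and $\Gamma$-convergence also underlie the recent work \cite{Ukai} on a related class of systems.

Of these steps we keep only the time-discretization. The others are replaced by one observation. Formally $\beta D\theta=D(\beta\theta)-\theta\nabla\beta$, so the singular part of $\beta D\theta$ is linear in the product $\beta\theta$. We therefore join two states, with weights $\beta=\alpha(\eta)$ and $\tilde\beta=\alpha(\tilde\eta)$, by the weighted mean
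\[
\theta_\lambda=\frac{(1-\lambda)\beta\theta+\lambda\tilde\beta\tilde\theta}{(1-\lambda)\beta+\lambda\tilde\beta},\qquad 0<\lambda<1,
\]
and by straight segments in the other components. Along this curve, the defect of convexity of $\F$ contains no derivative of $\theta$ or $\tilde\theta$. It follows that the discrete minimizers satisfy an inequality in which the total variation occurs only through the values of $\F$, so that lower semi-continuity is enough to take the limit. Three choices of test function in the limit inequality give the $\eta$-equation, the $\theta$-equation, and an energy identity.

The general framework is borrowed. For De Giorgi's minimizing movements, and for the use of convexity along curves other than segments, see Ambrosio, Gigli and Savar\'e \cite[Chapters 2 and 4]{AGS}. The averaging argument for \eqref{mean} is adapted from the proof of \cite[Theorem 1.2.5]{AGS}. Subgradient inequalities whose remainder depends on the subgradient are the basis of the theories in \cite{DMT,MT}, and energy identities for abstract nonconvex flows are derived from a chain rule in \cite{MRS}. Dual formulas like Key-Lemma \ref{KL1} are known and are used in \cite{MSW2,NS}; see also \cite{ADF,MS}. To our knowledge, Key-Lemma \ref{KL2} and its application to this system are new. The proof relies on none of the works just mentioned, but only on textbook facts.

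Sections 1 and 2 fix the notation and state the theorem. Section 3 contains the two Key-Lemmas, Section 4 the discrete scheme, and Section 5 the proof of Main Theorem \ref{main}. The facts we need on Sobolev and $BV$-functions are listed in the Appendix, Section 6.

\section{Preliminaries}

\subsection{Function spaces}
We write $|\cdot|_B$ for the norm of a Banach space $B$, and $(\cdot,\cdot)_B$ for the inner product if $B$ is a Hilbert space. A bold letter stands for a pair of a function on $\Omega$ and a function on $\Gamma$, as in $\bm\varphi=[\varphi,\varphi_\Gamma]$, while $\varphi\tr$ is the trace of $\varphi$. Put
\begin{gather*}
H:=L^2(\Omega)\times L^2(\Gamma),\qquad X:=H\times H,\qquad Y:=H^1(\Omega)\cap L^\infty(\Omega),\\
W:=\bigl(BV(\Omega)\cap L^2(\Omega)\bigr)\times H^1(\Gamma),\\
V_\varepsilon:=\bigl\{\bm\varphi\in H^1(\Omega)\times H^{\frac12}(\Gamma)\ :\ \varphi\tr=\varphi_\Gamma,\ \varepsilon\varphi_\Gamma\in H^1(\Gamma)\bigr\}.
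\end{gather*}
The last is a Hilbert space with squared norm $|\varphi|_{H^1(\Omega)}^2+|\varepsilon\varphi_\Gamma|_{H^1(\Gamma)}^2$. For $a\le b$, let $\Lambda_a^b$ be the set of pairs in $H$ both of whose components take values in $[a,b]$ a.e. The dominated convergence theorem will be used in its version for convergence in measure.

\subsection{Weighted total variation}
With $\bm\theta\in W$ we associate the finite $\R^N$-valued measure
\[
\mu_{\bm\theta}:=D\theta+(\theta_\Gamma-\theta\tr)\,n_\Gamma\,d\Gamma\quad\text{on }\overline\Omega .
\]
For $\beta\in Y$, let $\beta^*$ be the precise representative of $\beta$ in $\Omega$ and the trace of $\beta$ on $\Gamma$. By Facts \ref{F1} and \ref{F2}, $\beta^*$ is defined $|\mu_{\bm\theta}|$-a.e. We set
\begin{equation}\label{var}
\Var(\beta;\bm\theta):=\int_{\overline\Omega}\beta^*\,d|\mu_{\bm\theta}|=\int_\Omega\beta^*\,d|D\theta|+\int_\Gamma\beta\tr\,\bigl|\theta\tr-\theta_\Gamma\bigr|\,d\Gamma .
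\end{equation}
This is the quantity written $\int_{\overline\Omega}d[\beta|D\theta|]_{\theta_\Gamma}$ in \cite{NS}. It is linear and nondecreasing in $\beta$, and it is convex in $\bm\theta$ when $\beta\ge0$.

\section{Statement of Main Theorem}

The assumptions are those of \cite{NS}.
\begin{description}
\item[(A1)] $g,g_\Gamma:\R\to\R$ are Lipschitz, with $g(0),g_\Gamma(0)\le0$ and $g(1),g_\Gamma(1)\ge0$. They have nonnegative primitives $\hat g$, $\hat g_\Gamma$.
\item[(A2)] $\alpha_0,\alpha_{\Gamma,0}:\R\to(0,\infty)$ are locally Lipschitz. We put $A_0(\bm\eta)\bm\psi:=[\alpha_0(\eta)\psi,\,\alpha_{\Gamma,0}(\eta_\Gamma)\psi_\Gamma]$.
\item[(A3)] $\alpha:\R\to(0,\infty)$ is convex and of class $C^2$, with $\alpha'(0)=0$.
\item[(A4)] $\alpha$, $\alpha_0$, $\alpha_{\Gamma,0}$ are bounded below by a constant $\delta_\alpha>0$.
\item[(A5)] $\bm\eta_0\in V_\varepsilon\cap\Lambda_0^1$ and $\bm\theta_0\in W\cap\Lambda_{r_0}^{r_1}$, where $r_0\le r_1$ are real constants.
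\end{description}

\begin{defn}\label{def}
A function $[\bm\eta,\bm\theta]:[0,T]\to X$ is a \emph{solution to} (KWC)$_\varepsilon$ if it has the following properties.
\begin{description}
\item[(S0)] $\bm\eta,\bm\theta\in W^{1,2}(0,T;H)$, $\bm\eta\in L^\infty(0,T;V_\varepsilon)$, $\theta_\Gamma\in L^\infty(0,T;H^1(\Gamma))$, and $|D\theta(\cdot)|(\Omega)\in L^\infty(0,T)$. Moreover, $[\bm\eta(t),\bm\theta(t)]\in\Lambda_0^1\times\Lambda_{r_0}^{r_1}$ for a.e.\ $t$, and $[\bm\eta(0),\bm\theta(0)]=[\bm\eta_0,\bm\theta_0]$.
\item[(S1)] At a.e.\ time, for all $\bm\varphi\in V_\varepsilon$ with bounded components,
\begin{multline*}
\bigl(\partial_t\bm\eta+[g(\eta),g_\Gamma(\eta_\Gamma)],\bm\varphi\bigr)_H+\kappa^2\int_\Omega\nabla\eta\cdot\nabla\varphi\,dx\\
+\int_\Gamma\nabla_\Gamma(\varepsilon\eta_\Gamma)\cdot\nabla_\Gamma(\varepsilon\varphi_\Gamma)\,d\Gamma+\Var(\varphi\alpha'(\eta);\bm\theta)=0.
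\end{multline*}
\item[(S2)] At a.e.\ time, for all $\bm\psi\in W$,
\begin{multline*}
\bigl(A_0(\bm\eta)\partial_t\bm\theta,\bm\theta-\bm\psi\bigr)_H+\kappa_\Gamma^2\int_\Gamma\nabla_\Gamma\theta_\Gamma\cdot\nabla_\Gamma(\theta_\Gamma-\psi_\Gamma)\,d\Gamma\\
+\Var(\alpha(\eta);\bm\theta)\le\Var(\alpha(\eta);\bm\psi).
\end{multline*}
\end{description}
\end{defn}

\begin{rem}
This is \cite[Definition 2]{NS} with a misprint corrected. The first term of (S2) is printed there with $\bm\psi$ in place of $\bm\theta-\bm\psi$, while the inequality derived in \cite[Section 5]{NS} has $\bm\theta-\bm\psi$. The energy \eqref{energy} is normalized as in \cite[Section 2]{NS}. In (A2) of that paper the mobilities are formally given the argument $[\eta,\eta_\Gamma]$; as in the system itself, this means $\eta$ in $\Omega$ and $\eta\tr=\eta_\Gamma$ on $\Gamma$.
\end{rem}

\begin{mTh}[Existence with energy identity]\label{main}
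Assume (A1)--(A5) and let $\varepsilon\ge0$. Then (KWC)$_\varepsilon$ has a solution $[\bm\eta,\bm\theta]$ whose energy $E(t):=\F(\bm\eta(t),\bm\theta(t))$ has the following properties.
\begin{description}
\item[(A)] $E:[0,T]\to[0,\infty)$ is absolutely continuous.
\item[(B)] For all $0\le s\le t\le T$,
\[
\int_s^t|\partial_t\bm\eta(\varsigma)|_H^2\,d\varsigma+\int_s^t\bigl|A_0(\bm\eta(\varsigma))^{\frac12}\partial_t\bm\theta(\varsigma)\bigr|_H^2\,d\varsigma+E(t)=E(s).
\]
\end{description}
\end{mTh}

This contains \cite[Main Theorem 1]{NS}, which asserts right continuity in (A) and the inequality ``$\le$'' in (B).

\section{Key-Lemmas}

The theorem involves $g$, $g_\Gamma$, $\hat g$, $\hat g_\Gamma$ only on $[0,1]$. We may therefore redefine $g$ and $g_\Gamma$ to be constant on each of $(-\infty,0]$ and $[1,\infty)$, and continue their primitives accordingly. By the sign conditions in (A1) and by (A3),
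\begin{equation}\label{mono}
\hat g,\ \hat g_\Gamma,\ \alpha\ \text{ are nonincreasing on $(-\infty,0]$ and nondecreasing on $[1,\infty)$.}
\end{equation}
In particular (A1) remains true. We write $u=[\bm\eta,\bm\theta]$ and $u_0=[\bm\eta_0,\bm\theta_0]$, and introduce the sets $\sS\subset\sK\subset\sD\subset X$ by
\begin{gather*}
\sD:=(V_\varepsilon\cap\Lambda_{-1}^{2})\times W,\qquad
\sK:=(V_\varepsilon\cap\Lambda_0^1)\times(W\cap\Lambda_{r_0}^{r_1}),\\
\sS:=\{u\in\sK:\F(u)\le\F(u_0)\}.
\end{gather*}
The energy is finite and nonnegative on $\sD$. The solution will stay in $\sS$, and the test functions will range over $\sD$. The letter $C$ denotes constants depending only on $\kappa$, $\delta_\alpha$, $|\alpha|_{C^2([-1,2])}$ and the Lipschitz constants of $g$, $g_\Gamma$.

\begin{keyLem}[Dual formula]\label{KL1}
Let $0\le\beta\in Y$ and $\bm\theta\in W$. Then $\beta\theta\in BV(\Omega)$, and
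\begin{equation}\label{dual}
\Var(\beta;\bm\theta)=\sup\bigl\{L_z(\beta;\bm\theta)\ :\ z\in C^1(\overline\Omega;\R^N),\ |z|\le1\bigr\},
\end{equation}
where
\[
L_z(\beta;\bm\theta):=-\int_\Omega\beta\theta\,\dv z\,dx-\int_\Omega\theta\,\nabla\beta\cdot z\,dx+\int_\Gamma\beta\tr\,\theta_\Gamma\,z\cdot n_\Gamma\,d\Gamma .
\]
\end{keyLem}

\begin{proof}
We claim that
\begin{equation}\label{green}
L_z(\beta;\bm\theta)=\int_{\overline\Omega}\beta^*z\cdot d\mu_{\bm\theta}\quad\text{for all }z\in C^1(\overline\Omega;\R^N).
\end{equation}
For smooth $\beta$ this is the Gauss--Green formula of Fact \ref{F2}, applied to the field $\beta z$. In general, extend $\beta$ to a bounded function in $H^1(\R^N)$ and mollify it. The mollifications are uniformly bounded, and converge to $\beta$ in $H^1(\Omega)$ and to $\beta\tr$ in $L^2(\Gamma)$. By Fact \ref{F1}, a subsequence converges to $\beta^*$ at $\Haus$-a.e.\ point of $\overline\Omega$, hence $|\mu_{\bm\theta}|$-a.e. So both sides of \eqref{green} pass to the limit.

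For compactly supported $z$, \eqref{green} says that $D(\beta\theta)=\beta^*D\theta+\theta\nabla\beta\,dx$, so $\beta\theta\in BV(\Omega)$. The fields in \eqref{dual} are dense in the unit ball of $C(\overline\Omega;\R^N)$. Hence the supremum is the total variation of the measure $\beta^*\mu_{\bm\theta}$ on $\overline\Omega$, which is $\Var(\beta;\bm\theta)$.
\end{proof}

\begin{cor}\label{compact}
The set $\sS$ is compact in $X$, and $\F$ is lower semi-continuous on $\sS$.
\end{cor}

\begin{proof}
Let $u_n=[\bm\eta_n,\bm\theta_n]\in\sS$. By (A4), $\bm\eta_n$ is bounded in $V_\varepsilon$, $\theta_n$ in $BV(\Omega)\cap L^\infty(\Omega)$, and $\theta_{\Gamma,n}$ in $H^1(\Gamma)$. By Fact \ref{F3}, a subsequence converges in $X$ to some $u\in\sK$. Along any such subsequence, $\alpha(\eta_n)\to\alpha(\eta)$ in $L^2(\Omega)$ and weakly in $H^1(\Omega)$. Thus $L_z(\alpha(\eta_n);\bm\theta_n)\to L_z(\alpha(\eta);\bm\theta)$ for each $z$, and \eqref{dual} gives
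\[
\Var(\alpha(\eta);\bm\theta)\le\liminf_{n\to\infty}\Var(\alpha(\eta_n);\bm\theta_n).
\]
The Dirichlet integrals in \eqref{energy} are weakly lower semi-continuous, and the integrals of $\hat g$, $\hat g_\Gamma$ converge. Hence $\F(u)\le\liminf_n\F(u_n)$, and in particular $u\in\sS$.
\end{proof}

The defect of convexity will be measured by
\[
R(m;w):=|w|_X^2+\int_\Omega m\,|\varphi|\,|\psi|\,dx ,
\]
where $0\le m\in L^2(\Omega)$ and $w=[\bm\varphi,\bm\psi]\in X$, with $\varphi$ bounded.

\begin{keyLem}[Convexity along weighted means]\label{KL2}
Let $u=[\bm\eta,\bm\theta]$ and $v=[\tilde{\bm\eta},\tilde{\bm\theta}]$ belong to $\sD$, and write $v-u=[\bm\varphi,\bm\psi]$. For $0<\lambda<1$, put
\[
\beta:=\alpha(\eta),\qquad\tilde\beta:=\alpha(\tilde\eta),\qquad\beta_\lambda:=(1-\lambda)\beta+\lambda\tilde\beta,
\]
and define $v_\lambda=[\bm\eta_\lambda,\bm\theta_\lambda]$ by
\begin{equation}\label{curve}
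\bm\eta_\lambda:=\bm\eta+\lambda\bm\varphi,\qquad
\theta_\lambda:=\theta+\lambda\frac{\tilde\beta}{\beta_\lambda}\psi,\qquad
\theta_{\Gamma,\lambda}:=\theta_\Gamma+\lambda\psi_\Gamma .
\end{equation}
Then $v_\lambda\in\sD$, and
\begin{equation}\label{convex}
\F(v_\lambda)\le(1-\lambda)\F(u)+\lambda\F(v)+C\lambda\,R(|\nabla\eta|;v-u).
\end{equation}
\end{keyLem}

\begin{proof}
Since $\beta_\lambda\ge\delta_\alpha$, we have $0\le\tilde\beta/\beta_\lambda\in Y$. So $\theta_\lambda\in BV(\Omega)\cap L^2(\Omega)$ by Key-Lemma \ref{KL1}, and $v_\lambda\in\sD$.

We compute the three products that occur in $L_z(\beta_\lambda;\bm\theta_\lambda)$. From \eqref{curve}, which also gives $\theta_\lambda-\tilde\theta=-(1-\lambda)\beta\psi/\beta_\lambda$, we find
\begin{equation}\label{products}
\begin{aligned}
\beta_\lambda\theta_\lambda&=(1-\lambda)\beta\theta+\lambda\tilde\beta\tilde\theta&&\text{in }\Omega,\\
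\theta_\lambda\nabla\beta_\lambda&=(1-\lambda)\theta\nabla\beta+\lambda\tilde\theta\nabla\tilde\beta+\lambda(1-\lambda)\frac{\tilde\beta\nabla\beta-\beta\nabla\tilde\beta}{\beta_\lambda}\,\psi&&\text{in }\Omega,\\
\beta_\lambda\theta_{\Gamma,\lambda}&=(1-\lambda)\beta\theta_\Gamma+\lambda\tilde\beta\tilde\theta_\Gamma-\lambda(1-\lambda)(\tilde\beta-\beta)\psi_\Gamma&&\text{on }\Gamma.
\end{aligned}
\end{equation}
As $\alpha$ and $\alpha'$ are Lipschitz on $[-1,2]$, we have $|\tilde\beta-\beta|\le C|\varphi_\Gamma|$ on $\Gamma$, and in $\Omega$
\begin{align*}
|\tilde\beta\nabla\beta-\beta\nabla\tilde\beta|
&=\bigl|\bigl(\alpha(\tilde\eta)\alpha'(\eta)-\alpha(\eta)\alpha'(\tilde\eta)\bigr)\nabla\eta-\alpha(\eta)\alpha'(\tilde\eta)\nabla\varphi\bigr|\\
&\le C\bigl(|\nabla\eta||\varphi|+|\nabla\varphi|\bigr).
\end{align*}
Insert \eqref{products} into $L_z(\beta_\lambda;\bm\theta_\lambda)$ and take the supremum over $z$. Since $\alpha(\eta_\lambda)\le\beta_\lambda$ by convexity, we obtain
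\begin{align*}
\Var(\alpha(\eta_\lambda);\bm\theta_\lambda)&\le\Var(\beta_\lambda;\bm\theta_\lambda)
\le(1-\lambda)\Var(\beta;\bm\theta)+\lambda\Var(\tilde\beta;\tilde{\bm\theta})\\
&\quad+C\lambda(1-\lambda)\left(\int_\Omega\bigl(|\nabla\eta||\varphi|+|\nabla\varphi|\bigr)|\psi|\,dx+\int_\Gamma|\varphi_\Gamma||\psi_\Gamma|\,d\Gamma\right).
\end{align*}

Let $\mathscr G$ be the sum of the other five terms of \eqref{energy}. It depends only on $\bm\eta$ and $\theta_\Gamma$, which move along segments. Expanding the first Dirichlet integral, and using the convexity of the other two and the Lipschitz continuity of $g$, $g_\Gamma$, we get
\[
\mathscr G(v_\lambda)\le(1-\lambda)\mathscr G(u)+\lambda\mathscr G(v)+\lambda(1-\lambda)\left(C|\bm\varphi|_H^2-\frac{\kappa^2}{2}\int_\Omega|\nabla\varphi|^2\,dx\right).
\]
Add the last two estimates. The terms with $\nabla\varphi$ disappear, because $C|\nabla\varphi||\psi|\le\frac{\kappa^2}{2}|\nabla\varphi|^2+\frac{C^2}{2\kappa^2}|\psi|^2$, and \eqref{convex} follows.
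\end{proof}

\section{Time-discretization}

For $u=[\bm\eta,\bm\theta]\in\sK$, define the operator $\cA(u)$ on $X$ by
\[
\cA(u)[\bm\varphi,\bm\psi]:=[\bm\varphi,A_0(\bm\eta)\bm\psi].
\]
It multiplies each component by a function that is at least $c_0:=\min\{1,\delta_\alpha\}$ and is bounded above independently of $u$. Given a step size $\tau>0$, we consider the following scheme.
\medskip

\noindent(AP)$_\tau$: Starting from $u^0:=u_0$, find for $i=1,2,\dots$ a point $u^i=[\bm\eta^i,\bm\theta^i]\in\sS$ which minimizes
\[
J_i(v):=\F(v)+\frac1{2\tau}\bigl(\cA(u^{i-1})(v-u^{i-1}),v-u^{i-1}\bigr)_X\quad\text{among all }v\in\sD .
\]

\begin{thm}\label{discrete}
For every $\tau>0$, the scheme (AP)$_\tau$ has a solution. Put
\[
\xi^i=[\bm p^i,\bm q^i]:=\frac1\tau\cA(u^{i-1})(u^i-u^{i-1}),\qquad m^i:=|\nabla\eta^i|+|q^i|\in L^2(\Omega).
\]
Then, with a constant $C_*$ independent of $\tau$, $i$ and $v$,
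\begin{gather}
\frac{c_0}{2\tau}|u^i-u^{i-1}|_X^2+\F(u^i)\le\F(u^{i-1}),\label{apriori}\\
\F(u^i)\le\F(v)+(\xi^i,v-u^i)_X+C_*R(m^i;v-u^i)\quad\text{for all }v\in\sD.\label{dVI}
\end{gather}
\end{thm}

\begin{proof}
Suppose that $u^{i-1}\in\sS$ is given. By Corollary \ref{compact}, $J_i$ has a minimizer $u^i$ on $\sS$, and $J_i(u^i)\le J_i(u^{i-1})$ gives \eqref{apriori}. On $\sK\setminus\sS$ we have $J_i>\F(u_0)\ge J_i(u^{i-1})$, so $u^i$ minimizes $J_i$ on $\sK$.

Now take $v\in\sD$. Truncate its first pair to the range $[0,1]$ and its second pair to $[r_0,r_1]$. The result lies in $\sK$. By Fact \ref{F2}, truncation increases neither the Dirichlet integrals nor the measure $|\mu_{\bm\theta}|$ in \eqref{var}. By \eqref{mono}, it does not increase the values of $\hat g$, $\hat g_\Gamma$ and $\alpha$. Nor does it increase the pointwise distance of any component from that of $u^{i-1}\in\sK$. So it does not increase $J_i$, and $u^i$ minimizes $J_i$ on $\sD$.

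To prove \eqref{dVI}, apply Key-Lemma \ref{KL2} to $u=u^i$ and $v$, keeping its notation. We have $|v_\lambda-u^i|_X=O(\lambda)$. Expanding the quadratic term of $J_i$ and using \eqref{convex}, we get, for fixed $\tau$,
\begin{align*}
0&\le\frac{J_i(v_\lambda)-J_i(u^i)}{\lambda}\\
&\le\F(v)-\F(u^i)+C\,R(|\nabla\eta^i|;v-u^i)+\Bigl(\xi^i,\frac{v_\lambda-u^i}{\lambda}\Bigr)_X+O(\lambda).
\end{align*}
By \eqref{curve} and the bound $|\tilde\beta/\beta_\lambda-1|\le|\tilde\beta-\beta|/\delta_\alpha\le C|\varphi|$,
\[
\Bigl(\xi^i,\frac{v_\lambda-u^i}{\lambda}\Bigr)_X-(\xi^i,v-u^i)_X=\int_\Omega q^i\Bigl(\frac{\tilde\beta}{\beta_\lambda}-1\Bigr)\psi\,dx\le C\int_\Omega|q^i||\varphi||\psi|\,dx .
\]
Letting $\lambda\downarrow0$ gives \eqref{dVI}.
\end{proof}

\section{Proof of Main Theorem}

\paragraph{Step 1: compactness and (S0).}
For $n\in\N$, take a solution of (AP)$_\tau$ with $\tau=T/n$. Let $u_n$ be the piecewise affine function with $u_n(i\tau)=u^i$. Let $\overline u_n$, $\underline u_n$, $\xi_n$, $m_n$ be the step functions equal to $u^i$, $u^{i-1}$, $\xi^i$, $m^i$ on $((i-1)\tau,i\tau]$, so that $\xi_n=\cA(\underline u_n)\partial_tu_n$. Summing \eqref{apriori} gives
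\[
\int_0^T|\partial_tu_n|_X^2\,dt\le\frac{2}{c_0}\F(u_0).
\]
Hence the $u_n$ are equicontinuous, $\overline u_n-u_n$ and $\underline u_n-u_n$ are uniformly $O(\sqrt\tau)$ in $X$, and $m_n$ is bounded in $L^2(Q)$. The values of $u_n$ lie in the union of the segments with endpoints in $\sS$, which is compact by Corollary \ref{compact}. By the Arzel\`a--Ascoli theorem and weak compactness, there are $u=[\bm\eta,\bm\theta]\in W^{1,2}(0,T;X)$ and $0\le m\in L^2(Q)$ such that, along a subsequence,
\begin{equation}\label{conv}
\left\{\begin{aligned}
&u_n,\ \overline u_n,\ \underline u_n\to u\ \text{ in $X$, uniformly in time},\\
&\partial_tu_n\to\partial_tu\ \text{ and }\ \xi_n\to\xi:=\cA(u)\partial_tu\ \text{ weakly in }L^2(0,T;X),\\
&m_n\to m\ \text{ weakly in }L^2(Q).
\end{aligned}\right.
\end{equation}
Here $u(0)=u_0$, and $u(t)\in\sS$ for every $t$ because $\sS$ is closed. The limit of $\xi_n$ is identified by noting that $\cA(\underline u_n)w\to\cA(u)w$ strongly for each $w\in L^2(0,T;X)$, by dominated convergence.

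The bounds in (S0) follow from $u(t)\in\sS$. The functions there are measurable, since $\bm\eta$ and $\theta_\Gamma$ are weakly continuous in $V_\varepsilon$ and $H^1(\Gamma)$, and $|D\theta(\cdot)|(\Omega)$ is lower semi-continuous. Thus (S0) holds. Also, $E=\F(u(\cdot))$ is bounded and lower semi-continuous on $[0,T]$, by Corollary \ref{compact}.

\paragraph{Step 2: the limit inequality.}
Let $I_*\subset(0,T)$ be the set of Lebesgue points of $[\xi,m]:(0,T)\to X\times L^2(\Omega)$. It has full measure. We claim that
\begin{equation}\label{VI}
E(t)\le\F(v)+(\xi(t),v-u(t))_X+C_*R(m(t);v-u(t))\quad\text{for all }t\in I_*,\ v\in\sD .
\end{equation}
Fix $v=[\tilde{\bm\eta},\tilde{\bm\theta}]\in\sD$. The product $|\tilde\eta-\eta||\tilde\theta-\theta|$ that multiplies $m$ in $R$ is a bounded continuous function of $[\bm\eta,\bm\theta]\in\sS$ with values in $L^2(\Omega)$, since it is dominated by $2(|\tilde\theta|+|r_0|+|r_1|)$. Integrate \eqref{dVI} over an interval $(t,t+h)\subset(0,T)$ and let $n\to\infty$. On the left we use Corollary \ref{compact} and Fatou's lemma. On the right, by \eqref{conv}, each weakly convergent factor is paired with a strongly convergent one. Therefore
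\[
\frac1h\int_t^{t+h}E\,d\varsigma\le\F(v)+\frac1h\int_t^{t+h}\bigl((\xi,v-u)_X+C_*R(m;v-u)\bigr)\,d\varsigma .
\]
Let $t\in I_*$ and $h\downarrow0$. The lower limit of the left side is at least $E(t)$, by lower semi-continuity. The right side tends to that of \eqref{VI}, since all factors other than $\xi$ and $m$ are continuous in time. This proves the claim.

\paragraph{Step 3: verification of (S1) and (S2).}
Fix $t\in I_*$ and omit it from the notation.

Let $\bm\varphi\in V_\varepsilon$ have bounded components. For small $|\lambda|$ we may take $v=[\bm\eta+\lambda\bm\varphi,\bm\theta]$ in \eqref{VI}. This shows that
\[
\lambda\mapsto\F(\bm\eta+\lambda\bm\varphi,\bm\theta)+\lambda(\partial_t\bm\eta,\bm\varphi)_H+C_*\lambda^2|\bm\varphi|_H^2
\]
has a local minimum at $0$. By Fact \ref{F1}, its total variation term equals $\int_{\overline\Omega}\alpha(\eta^*+\lambda\varphi^*)\,d|\mu_{\bm\theta}|$. Since $\eta^*$ and $\varphi^*$ are bounded, this term is differentiable, with derivative $\Var(\varphi\alpha'(\eta);\bm\theta)$ at $0$. Differentiating the whole function at $0$ gives (S1).

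Next let $\bm\psi\in W$, and take $v=[\bm\eta,\bm\theta+\lambda(\bm\psi-\bm\theta)]$ in \eqref{VI}, with $0<\lambda<1$. By the convexity of $\Var(\alpha(\eta);\cdot)$, after division by $\lambda$,
\begin{multline*}
0\le\Var(\alpha(\eta);\bm\psi)-\Var(\alpha(\eta);\bm\theta)+\kappa_\Gamma^2\int_\Gamma\nabla_\Gamma\theta_\Gamma\cdot\nabla_\Gamma(\psi_\Gamma-\theta_\Gamma)\,d\Gamma\\
+\bigl(A_0(\bm\eta)\partial_t\bm\theta,\bm\psi-\bm\theta\bigr)_H+O(\lambda).
\end{multline*}
Letting $\lambda\downarrow0$ gives (S2).

\paragraph{Step 4: verification of (A) and (B).}
We now test \eqref{VI} with the solution at another time. Extend $u$, and hence $E$, to $\R$ by their values at $0$ and $T$. For $h\ne0$ of either sign, put $E_h(t):=\frac1h\int_t^{t+h}E\,d\varsigma$. We first show that
\begin{equation}\label{mean}
\lim_{h\to0}E_h(t)=E(t)\quad\text{for every }t\in[0,T].
\end{equation}
Lower semi-continuity gives $\liminf_{h\to0}E_h(t)\ge E(t)$. For the converse, let $I$ be the interval between $t$ and $t+h$. We may assume $I\subset[0,T]$: for small $|h|$, the only other case is that $t\in\{0,T\}$ and $E$ is constant on $I$. Use \eqref{VI} at a time $\varsigma\in I\cap I_*$ with $v=u(t)$. Since $|\eta(t)-\eta(\varsigma)|\le1$,
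\[
E(\varsigma)-E(t)\le k(\varsigma)\,|u(t)-u(\varsigma)|_X\le k(\varsigma)\,|h|^{\frac12}|\partial_tu|_{L^2(I;X)},
\]
where $k:=|\xi|_X+C_*\bigl(\operatorname{diam}\sS+|m|_{L^2(\Omega)}\bigr)\in L^2(0,T)$. Averaging over $\varsigma\in I$ gives
\[
E_h(t)-E(t)\le|k|_{L^2(I)}\,|\partial_tu|_{L^2(I;X)}\to0\quad\text{as }h\to0,
\]
and \eqref{mean} is proved.

Now fix $0\le s\le t\le T$, and put $w_h:=u(\cdot+h)-u$. Use \eqref{VI} at time $\varsigma$ with $v=u(\varsigma+h)$, and integrate over $(s,t)$:
\begin{equation}\label{shift}
\begin{aligned}
h\bigl(E_h(s)-E_h(t)\bigr)&=\int_s^t\bigl(E(\varsigma)-E(\varsigma+h)\bigr)\,d\varsigma\\
&\le\int_s^t(\xi,w_h)_X\,d\varsigma+C_*\int_s^tR(m;w_h)\,d\varsigma .
\end{aligned}
\end{equation}
Since $u\in W^{1,2}_{\rm loc}(\R;X)$, we have $w_h/h\to\partial_tu$ in $L^2(0,T;X)$ as $h\to0$. Moreover,
\[
\int_0^TR(m;w_h)\,d\varsigma\le|w_h|_{L^2(0,T;X)}\Bigl(|w_h|_{L^2(0,T;X)}+\bigl|m\,(\eta(\cdot+h)-\eta)\bigr|_{L^2(Q)}\Bigr)=o(|h|),
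\]
because $\eta(\cdot+h)-\eta$ is bounded by $1$ and tends to $0$ in measure. Divide \eqref{shift} by $h$ and use \eqref{mean}. The limits $h\downarrow0$ and $h\uparrow0$ give opposite inequalities, so
\[
E(s)-E(t)=\int_s^t(\xi,\partial_tu)_X\,d\varsigma=\int_s^t\Bigl(|\partial_t\bm\eta|_H^2+\bigl|A_0(\bm\eta)^{\frac12}\partial_t\bm\theta\bigr|_H^2\Bigr)\,d\varsigma .
\]
This is (B). The integrand belongs to $L^1(0,T)$, so (A) follows, and Main Theorem \ref{main} is proved. \qed

\section{Appendix}

These are the standard facts used above. They hold on every bounded smooth domain; see \cite[Chapter 3]{AFP} and \cite[Chapters 4 and 5]{EG}, and \cite[Chapter 1]{LM} for the spaces on $\Gamma$. The symbol $\Haus$ denotes the $(N-1)$-dimensional Hausdorff measure.

\begin{fact}[Precise representatives]\label{F1}
Let $\beta\in H^1(\Omega)$. For $\Haus$-a.e.\ $x\in\overline\Omega$ there is a number $\beta^*(x)$ with
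\[
\lim_{\rho\downarrow0}\rho^{-N}\int_{\Omega\cap B_\rho(x)}|\beta(y)-\beta^*(x)|\,dy=0,
\]
and $\beta^*=\beta\tr$ a.e.\ on $\Gamma$. Consequently, the mollifications of $\beta$ converge to $\beta^*$ at $\Haus$-a.e.\ point of $\Omega$, and the map $\beta\mapsto\beta^*$ preserves order. Also, $f(\beta_1,\beta_2)^*=f(\beta_1^*,\beta_2^*)$ holds $\Haus$-a.e., for $\beta_1,\beta_2\in Y$ and locally Lipschitz $f:\R^2\to\R$.
\end{fact}

\begin{fact}[Gauss--Green formula and truncation]\label{F2}
Let $\theta\in BV(\Omega)$. The measure $|D\theta|$ vanishes on $\Haus$-null sets, the trace $\theta\tr$ belongs to $L^1(\Gamma)$, and
\[
\int_\Omega\theta\,\dv z\,dx+\int_\Omega z\cdot dD\theta=\int_\Gamma\theta\tr\,z\cdot n_\Gamma\,d\Gamma\quad\text{for all }z\in C^1(\overline\Omega;\R^N).
\]
If $f:\R\to\R$ is $1$-Lipschitz, then $f(\theta)\in BV(\Omega)$, $|Df(\theta)|\le|D\theta|$ as measures, and $f(\theta)\tr=f(\theta\tr)$. Composition with $f$ also maps $H^1(\Omega)$ and $H^1(\Gamma)$ into themselves, without increasing the modulus of the gradient.
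\end{fact}

\begin{fact}[Compactness]\label{F3}
The embeddings $BV(\Omega)\subset L^1(\Omega)$, $H^1(\Omega)\subset L^2(\Omega)$ and $H^1(\Gamma)\subset L^2(\Gamma)$ are compact, and so is the trace operator $H^1(\Omega)\to L^2(\Gamma)$. The $L^1$-limit of a bounded sequence in $BV(\Omega)$ belongs to $BV(\Omega)$.
\end{fact}

\end{document}
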